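\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{{\rm L}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Sub}{Sub}

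\title[Confined subalgebras and generating groups]{Confined subalgebras and arbitrary generating groups of ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of Kennedy's $C^*$-simplicity criterion that depends only on the von Neumann algebra. Let $M$ be the factor of an i.c.c.\ hyperbolic group, or a tracial free product with a diffuse component, and let $\Gcal$ be any countable group of unitaries generating $M$. We show that $M$ has a largest $\Gcal$-invariant amenable subalgebra, and that it is finite-dimensional. When it is trivial, every amenable subalgebra has $\Gcal$-conjugates tending to $\C1$ in the Effros--Mar\'echal topology. All amenable uniformly recurrent subalgebras and amenable stationary random subalgebras are then trivial. The same holds for groups hyperbolic relative to subgroups with rapid decay. This is a common strengthening of Powers' theorem and of the absence of Cartan subalgebras. We also extend strong solidity from normalized subalgebras to stationary random ones, and we show that a non-amenable i.c.c.\ group is $C^*$-simple as soon as its factor embeds into the von Neumann algebra of a hyperbolic group.
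\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Two well-known theorems express that amenable objects are small inside the free group. Powers \cite{Pow} proved that $C^*_r(\F_2)$ is simple, and Voiculescu \cite{Voi} proved that $\LL(\F_2)$ has no Cartan subalgebra. Each has grown into a theory of its own. On the $C^*$-side, following the boundary characterization of Kalantar and Kennedy \cite{KK}, Kennedy \cite{Ken} showed that a group is $C^*$-simple exactly when none of its amenable subgroups is confined. Equivalently, its only amenable uniformly recurrent subgroup in the sense of Glasner and Weiss \cite{GW} is the trivial one. On the von Neumann side, Ozawa and Popa \cite{OP} established strong solidity of the free group factors. Chifan and Sinclair \cite{CS} extended this to hyperbolic groups, and Ioana \cite{Ioa} ruled out Cartan subalgebras in free products.

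The dynamics on the Effros--Mar\'echal space $\Sub(M)$ provides a language common to both theories. Amrutam, Hartman and Oppelmayer \cite{AHO} studied the invariant and the invariant random amenable subalgebras of $\LL(\Gamma)$; see \cite{AGHJ} for boomerang subalgebras. Amrutam and Jiang \cite{AJ} proved that $\Gamma$ is $C^*$-simple if and only if no amenable subalgebra of $\LL(\Gamma)$ is confined. Amrutam, Fima and Jiang \cite{AFJ} then introduced uniformly recurrent subalgebras (URAs) for arbitrary trace-preserving actions, and characterized $C^*$-simplicity by the triviality of the amenable URAs.

In each of these rigidity results the conjugating group is $\Gamma$ itself, so they are statements about the pair $\Gamma\subset\LL(\Gamma)$. Absence of Cartan subalgebras is a statement about the factor alone. It says that a diffuse abelian subalgebra cannot be invariant under \emph{any} generating group of unitaries. Thus one theory controls recurrence for a single generating group, while the other controls invariance for all generating groups. The question behind this paper is whether one can control recurrence for all generating groups.

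Let $\Gcal\leq\Ucal(M)$ be a countable group, acting on $\Sub(M)$ by conjugation. Extending the terminology of \cite{AJ}, we call $N\in\Sub(M)$ \emph{$\Gcal$-confined} if $\C1$ is not in the closure of its orbit. A probability measure $\mu$ on $\Gcal$ is \emph{generating} if its support generates $\Gcal$ as a group, and we put $\mu_k:=\frac1k\sum_{j=1}^k\mu^{*j}$. Our first main theorem answers the question for two large classes of factors.

\begin{theoremA}\label{thm:A}
Let $M$ be one of the following ${\rm II}_1$ factors.
\begin{itemize}
\item[(a)] $M=\LL(\Gamma)$, where $\Gamma$ is an infinite, finitely generated i.c.c.\ group which is hyperbolic or, more generally, hyperbolic relative to finitely many proper subgroups with the rapid decay property.
\item[(b)] $M=M_1*M_2$, where $M_1,M_2$ are tracial von Neumann algebras with separable preduals, $M_1$ is diffuse and $M_2\neq\C$.
\end{itemize}
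Let $\Gcal\leq\Ucal(M)$ be any countable group with $\Gcal''=M$, and let $\mu$ be any generating measure on $\Gcal$. Then $M$ has a largest $\Gcal$-invariant amenable subalgebra $R_\Gcal$. It is finite-dimensional, and for every $y\in M$ with $E_{R_\Gcal}(y)=0$,
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\ \sup_{N\text{ amenable}}\ \sum_{g\in\Gcal}\mu_k(g)\,\Vert E_{gNg^*}(y)\Vert_2^2=0.
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item $\Gcal$ normalizes no finite-dimensional subalgebra other than $\C1$.
\item No amenable subalgebra of $M$ is $\Gcal$-confined.
\item The only amenable URA of $\Gcal\curvearrowright M$ is $\{\C1\}$.
\item The only $\mu$-stationary probability measure on the amenable subalgebras of $M$ is $\delta_{\C1}$.
\end{enumerate}
When they hold, no subalgebra with diffuse relative commutant is $\Gcal$-confined either.
\end{theoremA}

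Class (a) contains the i.c.c.\ lattices in rank one simple Lie groups and the non-abelian limit groups. The elements of $\Gcal$ need not have trace zero, $\Gcal$ need not be discrete, and no moment condition is imposed on $\mu$. For $\Gcal=\Gamma$ the theorem gives back the $C^*$-simplicity of $\Gamma$. For $\Gcal$ contained in the normalizer of an amenable subalgebra, it gives back the absence of Cartan subalgebras. The conclusion does not follow from $C^*$-simplicity, and it fails for the factors of some $C^*$-simple groups (Example~\ref{ex:mcduff}).

For hyperbolic groups, $\Gcal$ does not have to generate the ambient algebra.

\begin{theoremA}\label{thm:B}
Let $\Gamma$ be a hyperbolic group, and let $\Gcal\leq\Ucal(\LL(\Gamma))$ be a countable group such that $\Gcal''$ has no amenable direct summand. Then $\LL(\Gamma)$ has a largest $\Gcal$-invariant amenable subalgebra $R_\Gcal$, and it is atomic. For every generating measure $\mu$, the convergence \eqref{eq:main} holds, and every $\mu$-stationary probability measure on the amenable subalgebras of $\LL(\Gamma)$ is concentrated on $\Sub(R_\Gcal)$.
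\end{theoremA}

The case of a Dirac measure is the strong solidity theorem of \cite{OP,CS}; see Remark~\ref{rmk:solid}. Our proof does not use weak amenability. The method also shows that, for these factors, $C^*$-simplicity can be read off from the von Neumann algebra, in the strong form studied by Hartman and Kalantar \cite{HK}.

\begin{theoremA}\label{thm:C}
Let $\Lambda$ be a countable non-amenable i.c.c.\ group. Suppose that $\LL(\Lambda)$ embeds unitally into the von Neumann algebra of a hyperbolic group, or is isomorphic to one of the factors of Theorem~\ref{thm:A}. Then, for every generating measure $\mu$ on $\Lambda$ and every $s\neq e$,
$$\lim_{k\to\infty}\Big\Vert\sum_{g\in\Lambda}\mu_k(g)\,\lambda_{g^{-1}sg}\Big\Vert=0.$$
In particular, $\Lambda$ is $C^*$-simple.
\end{theoremA}

Let us describe the proof. The arguments of \cite{AJ,AFJ} contract a hypertrace to a point mass on a boundary of the acting group. A general $\Gcal\leq\Ucal(\LL(\Gamma))$ does not act on any boundary of $\Gamma$, so this is unavailable. The arguments of \cite{OP,CS} start from a normalizer, which a confined subalgebra does not provide. There is also no limiting subalgebra to work with, since $\Sub(M)$ is not compact \cite{AJ,AFJ}.

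We therefore pass to a compact space of two-sided states, which record the correlations $\langle y\xi,\xi y\rangle$ of a vector $\xi$ in a bimodule. The main step is Proposition~\ref{prop:overlap}. It bounds the correlations along a weakly null sequence by the overlap $\langle\varphi^{1/2},\psi^{1/2}\rangle$ of two positive functionals on a boundary algebra. Here $\varphi$ depends only on $\xi$, and $\psi$ depends only on the sequence. Although $\Gcal$ does not act on the boundary, it acts unitarily on these square roots. The mean ergodic theorem then forces the averaged overlap to vanish. This plays the role of the classical fact that stationary measures on the boundary have no atoms.

The overlap inequality comes from a Cotlar identity. The identity for free products is due to Mei and Ricard \cite{MR}, and its formulation in terms of symbols on groups is due to Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX}. These authors use it to prove $\LL^p$-estimates. We also rely on the hyperstate viewpoint of Das and Peterson \cite{DP}, on the normal part of a bidual as used in \cite{BC,DKP}, and on Ozawa's construction \cite{Oza} of central states from commuting unitaries. We have not been able to treat higher rank lattices or general acylindrically hyperbolic groups, for which we know no suitable identity.

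\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the standard facts that we use. Section~\ref{sec:cotlar} defines Cotlar algebras and constructs them for our two classes of factors. Section~\ref{sec:states} contains the overlap inequality and the general convergence theorem. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are deduced in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\tau)$ is a von Neumann algebra with separable predual and a faithful normal tracial state. We regard $M$ both as a subspace of $\LL^2(M)$ and as acting on $\LL^2(M)$ by left multiplication. To separate the two roles, for $T\in\B(\LL^2(M))$ and $y\in M$ we write $T[y]$ for the image of the vector $y$, and $Ty$ for the product of operators. A sequence is \textbf{weakly null} if it tends weakly to $0$ in $\LL^2(M)$. We fix a free ultrafilter $\omega$ on $\mathbb N$.

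\subsection{Subalgebras and hypertraces}
The Effros--Mar\'echal topology on the set $\Sub(M)$ of unital von Neumann subalgebras is the topology of pointwise $\Vert\cdot\Vert_2$-convergence of the trace-preserving conditional expectations $E_N$. It is Polish, and the amenable subalgebras form a closed subset \cite[Proposition~4.7]{AHO}. A \textbf{URA} is a minimal non-empty closed invariant subset of $\Sub(M)$. It is \textbf{amenable} if its members are amenable.

By \cite[Proposition~2.4]{AHO}, every amenable $N\in\Sub(M)$ has a \textbf{hypertrace}. This is a state $\Phi$ on $\B(\LL^2(M))$ with $\Phi|_M=\tau$ and $\Phi(u^*\cdot u)=\Phi$ for all $u\in\Ucal(N)$.

\subsection{Random walks and almost periodic elements}
Let $\mu$ be a generating measure on a countable group $\Gcal$, and let $\pi$ be a unitary representation of $\Gcal$. By strict convexity, the vectors fixed by $\pi(\mu)$ are the $\Gcal$-invariant vectors. The mean ergodic theorem therefore says that $\pi(\mu_k)$ converges strongly to the projection onto the invariant vectors.

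For $\Gcal\leq\Ucal(M)$ we define
$$R_\Gcal:=\{x\in M:\ \{gxg^*:g\in\Gcal\}\text{ is relatively compact in }\LL^2(M)\}.$$
This is a unital $*$-algebra which is $\Vert\cdot\Vert_2$-closed in $M$. Hence it is a $\Gcal$-invariant von Neumann subalgebra. It will turn out to be the algebra named in Theorems~\ref{thm:A} and~\ref{thm:B}. We record the usual weak mixing property of its orthogonal complement.

\begin{lemma}\label{lem:mixing}
If $y\in M$ satisfies $E_{R_\Gcal}(y)=0$, then $\sum_g\mu_k(g)|\langle g^*yg,\eta\rangle|^2\to0$ for every $\eta\in\LL^2(M)$.
\end{lemma}

\begin{proof}
First let $\zeta\in\LL^2(M)$ have a relatively compact orbit. The nearest point map from $\LL^2(M)$ onto the closed convex set $\{x\in M:\Vert x\Vert\leq t\}$ is continuous and equivariant, so it sends $\zeta$ into $R_\Gcal$. Letting $t\to\infty$ gives $\zeta\in\LL^2(R_\Gcal)$.

The sum in the statement is $\langle F_k[y],y\rangle$, where $F_k$ is the $\mu_k$-average of the rank one operators $\langle\,\cdot\,,g\eta g^*\rangle g\eta g^*$. By the mean ergodic theorem, $F_k$ converges to a positive Hilbert--Schmidt operator $F$ which commutes with the conjugation action. The eigenspaces of $F$ for non-zero eigenvalues are finite-dimensional and invariant, so they lie in $\LL^2(R_\Gcal)$. Thus $\langle F[y],y\rangle=0$.
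\end{proof}

\subsection{Square roots of positive functionals}
Let $\Bcal$ be a unital $C^*$-algebra, and let $\LL^2(\Bcal^{**})$ be the standard form of its bidual \cite{Haa}. It is a $\Bcal^{**}$-bimodule with a self-dual cone, and the cone is stable under $\zeta\mapsto x\zeta x^*$. Each positive functional $\varphi$ on $\Bcal$ extends normally to $\Bcal^{**}$. It is implemented, both on the left and on the right, by a unique vector $\varphi^{1/2}$ of the cone. We use the Powers--St\o rmer inequality $\Vert\varphi^{1/2}-\psi^{1/2}\Vert^2\leq\Vert\varphi-\psi\Vert$ in the following form.

\begin{lemma}\label{lem:PS}
Let $\Acal\subset\Bcal$ be a dense $*$-subalgebra, and let $\varphi,\psi$ be positive functionals on $\Bcal$. Then
$$\inf\{\varphi(1-h)+\psi(h):h\in\Acal,\ 0\leq h\leq1\}\leq\langle\varphi^{1/2},\psi^{1/2}\rangle.$$
\end{lemma}

\begin{proof}
The positive contractions of $\Acal$ are dense in those of $\Bcal$. The infimum therefore equals
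$$\varphi(1)-\Vert(\varphi-\psi)_+\Vert=\tfrac12\big(\varphi(1)+\psi(1)-\Vert\varphi-\psi\Vert\big).$$
This is at most $\frac12\big(\varphi(1)+\psi(1)-\Vert\varphi^{1/2}-\psi^{1/2}\Vert^2\big)=\langle\varphi^{1/2},\psi^{1/2}\rangle$.
\end{proof}

\section{Cotlar algebras}\label{sec:cotlar}

Let $g$ be a long word in a free group and let $t$ be any word. Then either $gt$ begins as $g$ does, or $t$ begins as $g^{-1}$ does. In this section we express this dichotomy as an approximate operator identity, and we verify the identity for the factors of Theorem~\ref{thm:A}.

\begin{definition}\label{def:cotlar}
Let $M_0\subset M$ be a weakly dense unital $*$-subalgebra. A linear map $F:M_0\to\B(\LL^2(M))$ is \textbf{negligible} if $\Vert F(y_n)\Vert\to0$ for every weakly null sequence $(y_n)$ in $M_0$.

Let $M_0\subset\Acal\subset\B(\LL^2(M))$ be a $*$-algebra with $T[M_0]\subset M_0$ for all $T\in\Acal$. For $S\in\Acal$ and $y\in M_0$, put $y^S:=S[y^*]^*$. We call $\Acal$ a \textbf{Cotlar algebra} over $M_0$ if the maps
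\begin{align*}
D_{T,b}(y)&:=T[yb]-T[y]b,\\
C_{T,S}(y)&:=TyS^*-T[y]S^*-Ty^S+T[y^S]
\end{align*}
are negligible for all $T,S\in\Acal$ and $b\in M_0$.
\end{definition}

In these formulas, elements of $M_0$ are viewed as left multiplication operators. The expressions are linear in $T$ and $b$ and conjugate linear in $S$, so it is enough to check negligibility on spanning sets. Negligibility is preserved under precomposition with a $\Vert\cdot\Vert_2$-bounded linear map of $M_0$, and under multiplication by fixed operators.

The condition on $D_{T,b}$ says that $\Acal$ ignores right multiplication at infinity. We need this for all unitaries of $M$.

\begin{lemma}\label{lem:right}
Let $T$ belong to the norm closure of a Cotlar algebra, let $u\in\Ucal(M)$, and let $(w_n)$ be a weakly null sequence of contractions in $M$. Then
$$\langle T[w_nu],w_nu\rangle-\langle T[w_n],w_n\rangle\to0.$$
\end{lemma}

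\begin{proof}
We may assume that $T\in\Acal$ and, by Kaplansky density, that $w_n\in M_0$. For $b\in M_0$,
$$\langle T[w_nb],w_nu\rangle-\langle T[w_n],w_nub^*\rangle=\langle D_{T,b}(w_n),w_nu\rangle\to0.$$
Replacing $b$ by $u$ changes the left-hand side by at most $2\Vert T\Vert\,\Vert u-b\Vert_2$, uniformly in $n$.
\end{proof}

\subsection{Groups with rapid decay}
Let $\Gamma$ be a finitely generated group, with word length $|\cdot|$ and Gromov product $(s|t):=\frac12(|s|+|t|-|s^{-1}t|)$. Recall that $\Gamma$ has the \textbf{rapid decay property} if there are $c,r>0$ such that
$$\Big\Vert\sum_gy_g\lambda_g\Big\Vert^2\leq c\sum_g(1+|g|)^r|y_g|^2$$
for all finitely supported $(y_g)$. Hyperbolic groups have this property \cite{dlH}. So do finitely generated groups which are hyperbolic relative to subgroups having it \cite{DS}.

Let $\Dcal$ be the set of functions $f:\Gamma\to\C$ for which there exist $L,\varepsilon>0$ with
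$$|f(s)-f(t)|\leq Le^{-\varepsilon(s|t)}\quad\text{for all }s,t\in\Gamma.$$
This is a unital $*$-subalgebra of $\ell^\infty(\Gamma)$. It is invariant under left translations, because $|(gs|gt)-(s|t)|\leq|g|$. Hence
$$\Acal_\Gamma:=\operatorname{span}\{\lambda_af:a\in\Gamma,\ f\in\Dcal\}\subset\B(\ell^2(\Gamma))$$
is a $*$-algebra which preserves $\C[\Gamma]$.

\begin{proposition}\label{prop:RD}
If $\Gamma$ has the rapid decay property, then $\Acal_\Gamma$ is a Cotlar algebra over $\C[\Gamma]$.
\end{proposition}

\begin{proof}
Write $y=\sum_gy_g\lambda_g$. Suppose that the matrix entries of a linear map $F$ satisfy
\begin{equation}\label{eq:entries}
|\langle F(y)\delta_t,\delta_{gt}\rangle|\leq Le^{-\varepsilon|g|}|y_g|\quad\text{for all }g,t\in\Gamma.
\end{equation}
Comparing with a matrix with non-negative entries gives
$$\Vert F(y)\Vert^2\leq L^2\Big\Vert\sum_ge^{-\varepsilon|g|}|y_g|\lambda_g\Big\Vert^2\leq cL^2\sum_g(1+|g|)^re^{-2\varepsilon|g|}|y_g|^2.$$
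The weights vanish at infinity, so $F$ is negligible.

Let $f,f'\in\Dcal$ and $s\in\Gamma$. We have $D_{f,\lambda_s}(y)\lambda_s^*=\sum_g(f(gs)-f(g))y_g\lambda_g$ and $(gs|g)\geq|g|-|s|$. Thus \eqref{eq:entries} applies, and $D_{f,\lambda_s}$ is negligible.

Next, $f[y]=\sum_gf(g)y_g\lambda_g$ and $y^{f'}=\sum_g\overline{f'(g^{-1})}y_g\lambda_g$. Consequently,
$$\langle C_{f,f'}(y)\delta_t,\delta_{gt}\rangle=y_g\,\big(f(gt)-f(g)\big)\,\overline{\big(f'(t)-f'(g^{-1})\big)}.$$
The identity $(gt|g)+(t|g^{-1})=|g|$ shows that \eqref{eq:entries} holds again, so $C_{f,f'}$ is negligible.

Finally, let $T=\lambda_af$ and $S=\lambda_sf'$. Then $D_{T,b}=\lambda_aD_{f,b}$ and
$$C_{T,S}(y)=\lambda_aC_{f,f'}(y)\lambda_s^*+\lambda_aD_{f,\lambda_s^*}(y^{f'}).$$
Both maps are negligible.
\end{proof}

Negative curvature has played no role so far. It is needed only to make $\Dcal$ large.

\begin{lemma}\label{lem:floyd}
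Let $\Gamma$ be a finitely generated relatively hyperbolic group, and let $\overline\Gamma=\Gamma\cup\partial\Gamma$ be its Bowditch compactification. For a hyperbolic group, take the Gromov compactification. Then the norm closure of $\Dcal$ contains $C(\overline\Gamma)$.
\end{lemma}

\begin{proof}
For $0<q<1$, the Floyd metric $d_q$ is the path metric obtained by giving length $q^n$ to each edge of the Cayley graph at distance $n$ from $e$. By Gerasimov's theorem \cite{Ger}, there is a $q$ for which the identity of $\Gamma$ extends continuously from the $d_q$-completion, which is compact, onto $\overline\Gamma$. Therefore every function in $C(\overline\Gamma)$ is a uniform limit of $d_q$-Lipschitz functions.

Consider a word geodesic from $s$ to $t$, of length $d$. Its $i$-th vertex has word length at least
$$\max\{|s|-i,\ |t|-d+i\}=(s|t)+|i-i_0|,\qquad i_0:=\tfrac12(|s|-|t|+d).$$
Summing a geometric series bounds $d_q(s,t)$ by a constant multiple of $q^{(s|t)}$. Hence $d_q$-Lipschitz functions belong to $\Dcal$.
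\end{proof}

\subsection{Free products}
Let $M=M_1*M_2$ and let $M_0$ be the algebraic free product. Put $M_i^\circ:=M_i\ominus\C1$. A \textbf{reduced word} is a non-empty alternating product of elements of $M_1^\circ$ and $M_2^\circ$. Let $P$ be the projection of $\LL^2(M)$ onto the closed span of the reduced words which begin in $M_1^\circ$. The next proposition is a repackaging of the free Cotlar formula of \cite{MR}.

\begin{proposition}\label{prop:free}
The space $\Acal_*:=M_0+\operatorname{span}M_0PM_0$ is a Cotlar algebra over $M_0$.
\end{proposition}

\begin{proof}
Put $P_1:=P$ and $P_2:=1-P$. Let $w$ be a reduced word which begins in $M_i^\circ$ and ends in $M_j^\circ$. No cancellation occurs when $w$ multiplies a vector in the range of $1-P_j$. Hence
\begin{equation}\label{eq:pingpong}
(1-P_i)\,w\,(1-P_j)=0.
\end{equation}
Up to sign, the left-hand side is $C_{P,P}(w)$. Since $C_{P,P}(1)=P$, we obtain
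\begin{equation}\label{eq:freecotlar}
PyP=P[y]P+Py^P-P[y^P]+\tau(y)P\quad\text{for all }y\in M_0.
\end{equation}
In particular $\Acal_*$ is a $*$-algebra, and it clearly preserves $M_0$.

Write $F\equiv F'$ if $F-F'$ has the form $y\mapsto\sum_{i=1}^m\langle y,\eta_i\rangle X_i$ with $\eta_i\in\LL^2(M)$. Such a difference is negligible. Checking on $1$ and on reduced words gives
$$D_{P,b}(y)=\tau(y)b-\tau(yb)1\quad(b\in M_1^\circ),\qquad D_{P,b}=0\quad(b\in M_2^\circ).$$
We also have $D_{P,bb'}(y)=D_{P,b'}(yb)+D_{P,b}(y)b'$. Therefore $D_{P,b}\equiv0$ for every $b\in M_0$, and then $D_{T,b}\equiv0$ for every $T\in\Acal_*$. Taking adjoints gives $(by)^P\equiv by^P$.

For $a\in M_0$ we have $C_{a,S}=0$ and $C_{T,a}=D_{T,a^*}$. It remains to consider $T=aPb$ and $S=cPd$ with $a,b,c,d\in M_0$. Put $w:=byd^*$. Then $y^S=(yd^*)^Pc^*$, and the preceding relations give
\begin{gather*}
TyS^*=aPwPc^*,\qquad T[y]S^*\equiv aP[w]Pc^*,\\
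Ty^S\equiv aPw^Pc^*,\qquad T[y^S]\equiv aP[w^P]c^*.
\end{gather*}
By \eqref{eq:freecotlar}, $C_{T,S}(y)\equiv\tau(w)aPc^*\equiv0$.
\end{proof}

\section{The two-sided state space}\label{sec:states}

In this section we fix a Cotlar algebra $\Acal$ over $M_0\subset M$, and we denote its norm closure by $\Bcal$. A unitary of $M$ need not normalize $\Bcal$. Our first task is to let it act on the relevant functionals nonetheless.

\subsection{Elementary subalgebras and non-elementary groups}
Let $\overline{M_0}\subset\Bcal$ be the norm closure of $M_0$. The inclusion into $M$ extends to a normal surjection $\overline{M_0}^{**}\to M$. Let $p\in\overline{M_0}^{**}\subset\Bcal^{**}$ be its support projection. Inverting the surjection on $\overline{M_0}^{**}p$ gives a normal injective $*$-homomorphism
$$\iota:M\to\Bcal^{**},\qquad \iota(x)=xp=px\quad\text{for }x\in M_0.$$
We call a positive functional $\varphi$ on $\Bcal$ \textbf{$M$-normal} if $\varphi(p)=\varphi(1)$. Equivalently, $\varphi|_{M_0}$ extends to a normal functional on $M$, which is then $\varphi\circ\iota$. The group $\Ucal(M)$ acts on these functionals by $u\cdot\varphi:=\varphi(\iota(u)^*\cdot\iota(u))$.

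Whenever $\zeta$ is a vector in a representation of $\Bcal$ with $p\zeta=\zeta$, we abbreviate $\iota(x)\zeta$ to $x\zeta$. This is consistent for $x\in M_0$. We use the same convention for the right action on $\LL^2(\Bcal^{**})$. With this notation, $p\LL^2(\Bcal^{**})p$ is an $M$-bimodule. It contains $\varphi^{1/2}$ for every $M$-normal $\varphi$, and
\begin{equation}\label{eq:root}
(u\cdot\varphi)^{1/2}=u\varphi^{1/2}u^*.
\end{equation}
If $\Phi$ is a positive functional on $\B(\LL^2(M))$ with $\Phi|_M\leq\tau$, then $\varphi:=\Phi|_\Bcal$ is $M$-normal and
\begin{equation}\label{eq:compatible}
(u\cdot\varphi)(T)=\Phi(u^*Tu)\quad\text{for }T\in\Bcal,\ u\in\Ucal(M).
\end{equation}
Indeed, $\varphi(\iota(x)^*T\iota(x))$ and $\Phi(x^*Tx)$ agree for $x\in M_0$, and both are $\Vert\cdot\Vert_2$-continuous in $x$.

\begin{definition}
A subalgebra $N\in\Sub(M)$ is \textbf{elementary} if $\Ucal(N)$ fixes a state $\varphi$ on $\Bcal$ with $\varphi|_{M_0}=\tau$. A countable group $\Gcal\leq\Ucal(M)$ is \textbf{non-elementary} if it fixes no non-zero $M$-normal positive functional on $\Bcal$.
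\end{definition}

Both kinds of subalgebras appearing in Theorem~\ref{thm:A} are elementary.

\begin{lemma}\label{lem:elementary}
If $N\in\Sub(M)$ is amenable, or if $N'\cap M$ is diffuse, then $N$ is elementary.
\end{lemma}

\begin{proof}
In the first case, restrict a hypertrace to $\Bcal$ and use \eqref{eq:compatible}. In the second case, choose weakly null unitaries $v_n\in N'\cap M$ and put $\Phi(T):=\lim_\omega\langle T[v_n],v_n\rangle$. Then $\Phi|_M=\tau$. For $u\in\Ucal(N)$ and $T\in\Bcal$, Lemma~\ref{lem:right} gives
$$\Phi(u^*Tu)=\lim_\omega\langle T[v_nu],v_nu\rangle=\Phi(T).\qedhere$$
\end{proof}

An averaged version of the second argument controls the almost periodic part.

\begin{lemma}\label{lem:atomic}
If $\Gcal$ is non-elementary, then $R_\Gcal$ is atomic. If moreover $\Gcal'\cap M=\C1$, then $R_\Gcal$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $z$ be the largest central projection of $R_\Gcal$ such that $R_\Gcal z$ is diffuse. It commutes with $\Gcal$. Suppose that $z\neq0$, and choose weakly null unitaries $v_n$ of $R_\Gcal z$.

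All orbits in $\LL^2(R_\Gcal)$ are relatively compact. The strong closure of the conjugation action on this space is therefore a compact group $G$. For $\alpha\in G$, the vector $\alpha(v_n)$ is a $\Vert\cdot\Vert_2$-limit of unitaries of $R_\Gcal z$, so it is itself such a unitary. The sequence $(\alpha(v_n))_n$ is weakly null. Using Haar measure, define
$$\Phi(T):=\lim_{n\to\omega}\int_G\langle T[\alpha(v_n)],\alpha(v_n)\rangle\,d\alpha.$$
Then $\Phi(x)=\tau(xz)$ for $x\in M$. Let $g\in\Gcal$ and $T\in\Bcal$. By invariance of Haar measure, we may replace $\alpha(v_n)$ by $g\alpha(v_n)g^*$ in the integral. By Lemma~\ref{lem:right} and dominated convergence, we may then drop the factor $g^*$. Thus $\Phi(T)=\Phi(g^*Tg)$. In view of \eqref{eq:compatible}, this contradicts the hypothesis on $\Gcal$.

For the last assertion, let $t$ be the trace of some minimal projection of $R_\Gcal$. The supremum of all minimal projections of trace $t$ commutes with $\Gcal$, so it equals $1$. Hence $R_\Gcal$ is a direct sum of at most $1/t$ matrix algebras.
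\end{proof}

\subsection{Two-sided states}
We now introduce the compact space which replaces $\Sub(M)$. Let $K$ be the set of states $\Omega$ on $\Bcal\otimes_{\max}M^\op$ such that
$$\Omega(x\otimes1)=\tau(x)\quad(x\in M_0),\qquad\Omega(1\otimes z^\op)=\tau(z)\quad(z\in M).$$
It is convex and weak-$*$ compact. Represent $\Omega\in K$ by a unit vector $\xi$, so that $\Omega(T\otimes z^\op)=\langle T\xi z,\xi\rangle$. The marginal $\varphi_\Omega:=\Omega(\,\cdot\otimes1)$ is $M$-normal, and hence $p\xi=\xi$. Therefore $x\xi z$ is defined for all $x,z\in M$, and
\begin{equation}\label{eq:bounded}
\Vert x\xi\Vert=\Vert\xi x\Vert=\Vert x\Vert_2,\qquad\Vert x\xi z\Vert\leq\Vert x\Vert_2\Vert z\Vert.
\end{equation}
For $u\in\Ucal(M)$, let $u\cdot\Omega\in K$ be the vector state of $u\xi u^*$. For $y\in M$, define the \textbf{correlation}
$$c_\Omega(y):=\langle y\xi,\xi y\rangle.$$
By \eqref{eq:bounded}, we can approximate the left factors $u$ and $y$ by elements of $M_0$, uniformly in $\Omega$. It follows that $u\cdot\Omega$ and $c_\Omega(y)$ do not depend on the representing vector, and that they are affine and weak-$*$ continuous in $\Omega$. We obtain an action $\Ucal(M)\curvearrowright K$ which satisfies
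\begin{equation}\label{eq:equivariance}
\varphi_{u\cdot\Omega}=u\cdot\varphi_\Omega,\qquad c_{u\cdot\Omega}(y)=c_\Omega(u^*yu).
\end{equation}

The link with $\Sub(M)$ is provided by the following lemma.

\begin{lemma}\label{lem:dominate}
If $N$ is elementary, there exists $\Omega\in K$ such that $c_\Omega(y)\geq\Vert E_N(y)\Vert_2^2$ for all $y\in M$.
\end{lemma}

\begin{proof}
Let $\varphi$ witness that $N$ is elementary. The space $\LL^2(\Bcal^{**})p$ carries commuting actions of $\Bcal$ on the left and of $M$ on the right. The vector $\xi:=\varphi^{1/2}$ defines a state $\Omega\in K$, and $\xi$ commutes with $N$ by \eqref{eq:root}.

Write $y=a+y_0$ with $a=E_N(y)$. Then $\langle y_0\xi,\xi a\rangle=\tau(a^*y_0)=0$ and $\langle a\xi,\xi y_0\rangle=\tau(ay_0^*)=0$. Thus
$$c_\Omega(y)=\Vert a\Vert_2^2+\langle y_0\xi y_0^*,\xi\rangle.$$
The last term is non-negative, since both vectors lie in the self-dual cone.
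\end{proof}

\subsection{The overlap inequality}
A long element of a hyperbolic group can almost fix a boundary point only if that point is close to its attracting or its repelling direction. The next proposition is the counterpart of this fact for bounded sequences in $M$, with $\psi$ recording the two directions.

\begin{proposition}\label{prop:overlap}
Let $(y_n)$ be a weakly null sequence of contractions in $M$. Define a positive functional on $\Bcal$ by
$$\psi(T):=\tfrac12\lim_{n\to\omega}\big(\langle T[y_n],y_n\rangle+\langle T[y_n^*],y_n^*\rangle\big).$$
Then, for every $\Omega\in K$,
$$\lim_{n\to\omega}|c_\Omega(y_n)|\leq4\,\big\langle\varphi_\Omega^{1/2},\psi^{1/2}\big\rangle^{1/2}.$$
\end{proposition}

\begin{proof}
Neither side changes under a perturbation of $(y_n)$ which tends to $0$ in $\Vert\cdot\Vert_2$. By Kaplansky density, we may assume that $y_n\in M_0$.

Let $\xi$ represent $\Omega$, let $h\in\Acal$ satisfy $0\leq h\leq1$, and let $y\in M_0$ be a contraction. Since $h$ commutes with the right action,
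$$|\langle y\xi,\xi y\rangle-\langle hyh\xi,\xi y\rangle|\leq2\Vert(1-h)\xi\Vert\leq2\varphi_\Omega(1-h)^{1/2}.$$
In $\Acal$ we have the identity
$$hyh=h[y]\,h+h\,y^h-h[y^h]+C_{h,h}(y).$$
We have no control on the operator norms of $h[y]$, $y^h$ and $h[y^h]$. However, each of them can be made to act directly on $\xi$ or on $\xi y$, where \eqref{eq:bounded} applies:
\begin{align*}
|\langle h[y]\,h\xi,\xi y\rangle|&=|\langle h\xi,h[y]^*\xi y\rangle|\leq\Vert h[y]\Vert_2,\\
|\langle h\,y^h\xi,\xi y\rangle|&\leq\Vert y^h\Vert_2=\Vert h[y^*]\Vert_2,\\
|\langle h[y^h]\xi,\xi y\rangle|&\leq\Vert h[y^h]\Vert_2\leq\Vert h[y^*]\Vert_2.
\end{align*}
Now take $y=y_n$. We have $\Vert C_{h,h}(y_n)\Vert\to0$ and
$$\lim_\omega\big(\Vert h[y_n]\Vert_2^2+\Vert h[y_n^*]\Vert_2^2\big)=2\psi(h^2)\leq2\psi(h).$$
Two applications of the Cauchy--Schwarz inequality yield
$$\lim_\omega|c_\Omega(y_n)|\leq2\varphi_\Omega(1-h)^{1/2}+\sqrt{10}\,\psi(h)^{1/2}\leq\sqrt{14}\,\big(\varphi_\Omega(1-h)+\psi(h)\big)^{1/2}.$$
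It remains to take the infimum over $h$ and to apply Lemma~\ref{lem:PS}.
\end{proof}

\subsection{Stationary states}
For the rest of the section, $\Gcal$ is a non-elementary group and $\mu$ is a generating measure on it. We write $\mu*\Omega:=\sum_g\mu(g)\,g\cdot\Omega$, and we call $\Omega\in K$ \textbf{stationary} if $\mu*\Omega=\Omega$. The functional $\psi$ of Proposition~\ref{prop:overlap} is the same for all translates of $\Omega$, so the inequality can be averaged.

\begin{proposition}\label{prop:stationary}
Let $\Omega\in K$ be stationary. The following hold.
\begin{enumerate}
\item $c_\Omega(y_n)\to0$ for every weakly null sequence of contractions $(y_n)$ in $M$.
\item $c_\Omega(y)=0$ for every $y\in M$ with $E_{R_\Gcal}(y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the unitary representation $\pi(g)\zeta:=g\zeta g^*$ of $\Gcal$ on $p\LL^2(\Bcal^{**})p$. If $\zeta$ is invariant, then $T\mapsto\langle T\zeta,\zeta\rangle$ is an $M$-normal positive functional fixed by $\Gcal$, and so $\zeta=0$. By the mean ergodic theorem, $\pi(\mu_k)\to0$ strongly.

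Let $\psi$ be associated with $(y_n)$ as in Proposition~\ref{prop:overlap}. For every $k$, stationarity gives $c_\Omega(y_n)=\sum_g\mu_k(g)c_{g\cdot\Omega}(y_n)$, and this series converges uniformly in $n$. Using \eqref{eq:root}, \eqref{eq:equivariance} and the concavity of the square root, we get
$$\lim_\omega|c_\Omega(y_n)|\leq4\sum_g\mu_k(g)\big\langle\pi(g)\varphi_\Omega^{1/2},\psi^{1/2}\big\rangle^{1/2}\leq4\big\langle\pi(\mu_k)\varphi_\Omega^{1/2},\psi^{1/2}\big\rangle^{1/2}.$$
The right-hand side tends to $0$ as $k\to\infty$. Since $\omega$ was an arbitrary free ultrafilter, (1) follows.

\medskip
\noindent(2) We may assume that $\Vert y\Vert\leq1$. Let $\varepsilon>0$. By (1) and the separability of $\LL^2(M)$, there are $\eta_1,\dots,\eta_m\in\LL^2(M)$ and $\delta>0$ such that $|c_\Omega(x)|\leq\varepsilon$ for every contraction $x$ with $\sum_i|\langle x,\eta_i\rangle|^2<\delta$. Hence, for every $k$,
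$$|c_\Omega(y)|\leq\sum_g\mu_k(g)|c_\Omega(g^*yg)|\leq\varepsilon+\frac1\delta\sum_{i=1}^m\sum_g\mu_k(g)|\langle g^*yg,\eta_i\rangle|^2.$$
The last term tends to $0$ by Lemma~\ref{lem:mixing}.
\end{proof}

Compactness of $K$ turns this into a uniform statement, from which all our main results follow.

\begin{theorem}\label{thm:general}
Let $M$ be equipped with a Cotlar algebra, let $\Gcal\leq\Ucal(M)$ be non-elementary, and let $\mu$ be a generating measure on $\Gcal$. The following hold.
\begin{enumerate}
\item For every $y\in M$ with $E_{R_\Gcal}(y)=0$,
$$\lim_{k\to\infty}\ \sup_{\Omega\in K}\Big|\sum_g\mu_k(g)c_\Omega(g^*yg)\Big|=0.$$
\item For every such $y$,
$$\lim_{k\to\infty}\ \sup_{N\text{ elementary}}\ \sum_g\mu_k(g)\Vert E_{gNg^*}(y)\Vert_2^2=0.$$
\item Every $\mu$-stationary probability measure on the amenable subalgebras of $M$ is concentrated on $\Sub(R_\Gcal)$.
\item $R_\Gcal$ is atomic, and it is the largest $\Gcal$-invariant amenable subalgebra of $M$.
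\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:equivariance}, the sum equals $c_{\mu_k*\Omega}(y)$. If the claim fails, there are $\varepsilon>0$, integers $k_j\to\infty$ and states $\Omega_j\in K$ with $|c_{\mu_{k_j}*\Omega_j}(y)|\geq\varepsilon$. Let $\Omega$ be a cluster point of $(\mu_{k_j}*\Omega_j)_j$. Since $\Vert\mu*\mu_k-\mu_k\Vert_1\leq2/k$, the state $\Omega$ is stationary. By continuity $|c_\Omega(y)|\geq\varepsilon$, contrary to Proposition~\ref{prop:stationary}.

\medskip
\noindent(2) We have $\Vert E_{gNg^*}(y)\Vert_2=\Vert E_N(g^*yg)\Vert_2$, so this follows from (1) and Lemma~\ref{lem:dominate}.

\medskip
\noindent(3) Let $\nu$ be such a measure, and let $E_{R_\Gcal}(y)=0$. For every $k$,
$$\int\Vert E_N(y)\Vert_2^2\,d\nu(N)=\int\sum_g\mu_k(g)\Vert E_{gNg^*}(y)\Vert_2^2\,d\nu(N).$$
The right-hand side tends to $0$ by (2) and Lemma~\ref{lem:elementary}. Letting $y$ range over a countable $\Vert\cdot\Vert_2$-dense subset of $\ker E_{R_\Gcal}$, we find that $N\subset R_\Gcal$ for $\nu$-almost every $N$.

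\medskip
\noindent(4) By Lemma~\ref{lem:atomic}, $R_\Gcal$ is atomic and hence amenable. If $N$ is amenable and invariant, apply (3) to $\delta_N$.
\end{proof}

\section{Confined subalgebras, solidity and simplicity}\label{sec:applications}

To apply Theorem~\ref{thm:general}, we must check that the groups in Theorems~\ref{thm:A} and~\ref{thm:B} are non-elementary. This property depends only on $\Gcal''$. Indeed, an $M$-normal state is the same thing as a normal state on $p\Bcal^{**}p$. If such a state is fixed by $\Gcal$, its centralizer is a von Neumann algebra containing $\iota(\Gcal)$, and hence containing $\iota(\Gcal'')$.

\subsection{Generating groups}

\begin{lemma}\label{lem:generating}
Let $M$ be as in Theorem~\ref{thm:A}, equipped with $\Acal_\Gamma$ in case {\rm(a)} and with $\Acal_*$ in case {\rm(b)}. Every countable $\Gcal\leq\Ucal(M)$ with $\Gcal''=M$ is non-elementary.
\end{lemma}

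\begin{proof}
Suppose that $\Gcal$ fixes an $M$-normal state $\varphi$ on $\Bcal$. By the observation above, $\varphi(xT)=\varphi(Tx)$ for all $x\in M_0$ and $T\in\Bcal$. Since $M$ is a factor, $\varphi|_{M_0}=\tau$.

In case (a), Lemma~\ref{lem:floyd} shows that $\varphi$ restricts to a $\Gamma$-invariant probability measure on $\overline\Gamma$. As $\Gamma$ is infinite, this measure lives on $\partial\Gamma$. The group $\Gamma$ is not virtually cyclic and its peripheral subgroups are proper, so it contains two loxodromic elements with disjoint pairs of fixed points in $\partial\Gamma$. An invariant measure would be supported on each of these pairs, which is impossible.

In case (b), put $Q:=1-P$ and choose a Haar unitary $u\in M_1$. By \eqref{eq:pingpong}, $Qu^nQ=0$ for $n\neq0$. The projections $u^nQu^{-n}$ are thus pairwise orthogonal, which forces $\varphi(Q)=0$. Let $0\neq b\in M_2^\circ$. By \eqref{eq:pingpong} again, $bP=QbP$. Therefore
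$$\tau(b^*b)=\varphi(Pb^*bP)=\varphi(Pb^*QbP)=\varphi(b^*Qb)=\varphi(Qbb^*)=0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:RD} and~\ref{prop:free} and Lemma~\ref{lem:generating}, Theorem~\ref{thm:general} applies. Together with Lemmas~\ref{lem:elementary} and~\ref{lem:atomic}, it gives the assertions on $R_\Gcal$ and the convergence \eqref{eq:main}. In particular, condition (1) says exactly that $R_\Gcal=\C1$.

\medskip
\noindent$(1)\Rightarrow(2)$. Let $N$ be any elementary subalgebra, and let $(y_i)$ be a $\Vert\cdot\Vert_2$-dense sequence in $M\ominus\C1$. By Theorem~\ref{thm:general}(2), for every $m$ there is $g_m\in\Gcal$ with
$$\sum_{i\leq m}\Vert E_{g_mNg_m^*}(y_i)\Vert_2^2<\frac1m.$$
Thus $g_mNg_m^*\to\C1$. By Lemma~\ref{lem:elementary}, this proves (2) as well as the final assertion of the theorem.

\medskip
\noindent$(2)\Rightarrow(3)$. An amenable URA contains the fixed point $\C1$, so it equals $\{\C1\}$ by minimality.

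\medskip
\noindent$(3)\Rightarrow(1)$. The singleton $\{R_\Gcal\}$ is an amenable URA.

\medskip
\noindent$(1)\Leftrightarrow(4)$. One direction is Theorem~\ref{thm:general}(3). For the other, note that $\delta_{R_\Gcal}$ is stationary.
\end{proof}

The next example shows that neither the restriction on $M$ nor condition (1) can be dropped.

\begin{example}\label{ex:mcduff}
The group $\Gamma=\bigoplus_{\mathbb N}\F_2$ is $C^*$-simple, so no amenable subalgebra of $\LL(\Gamma)$ is $\Gamma$-confined \cite{AJ}. However, $\LL(\Gamma)$ is McDuff. It is therefore isomorphic to $\LL(\Gamma\times S_\infty)$, where $S_\infty$ is the group of finitary permutations. The generating group $\Gamma\times S_\infty$ normalizes the hyperfinite subfactor $\LL(S_\infty)$.

Next, any ${\rm II}_1$ factor can be written as $\mathbb M_2(\C)\otimes Q$. The Pauli matrices, together with a generating group of $Q$, form a generating group which normalizes $\mathbb M_2(\C)$. Thus $R_\Gcal$ can be non-trivial. It plays the role of the finite radical of a hyperbolic group.
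\end{example}

\subsection{Non-amenable subalgebras of hyperbolic group algebras}
For hyperbolic groups, amenability of the boundary action shows that many more groups of unitaries are non-elementary.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Equip $M=\LL(\Gamma)$ with $\Acal_\Gamma$. By Theorem~\ref{thm:general} and Lemma~\ref{lem:elementary}, it suffices to show that $\Gcal$ is non-elementary.

The action $\Gamma\curvearrowright\overline\Gamma$ is topologically amenable \cite[Section~5.3]{BO}. By Lemma~\ref{lem:floyd}, so is the action on the spectrum of $\overline\Dcal$. The algebra $\Bcal$ is a quotient of $\overline\Dcal\rtimes\Gamma$, so it is nuclear. Hence $\mathcal N:=p\Bcal^{**}p$ is injective.

Suppose that $\Gcal$ fixes a normal state $\varphi$ on $\mathcal N$. Then $Q:=\iota(\Gcal'')$ lies in the centralizer of $\varphi$. Let $z\in Q$ be the central support of the trace $\varphi|_Q$. For $T\in(z\mathcal Nz)_+$, the functional $x\mapsto\varphi(xT)$ on $Qz$ is positive and dominated by $\Vert T\Vert\varphi$. Taking its density defines a conditional expectation $z\mathcal Nz\to Qz$. Thus $Qz$ is a non-zero amenable direct summand of $Q\cong\Gcal''$, contrary to the hypothesis.
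\end{proof}

\begin{remark}\label{rmk:solid}
Here is how strong solidity is recovered. Let $A\subset M=\LL(\Gamma)$ be diffuse and amenable, and suppose that its normalizer generates a non-amenable algebra $Q$. Choose a non-zero central projection $z\in Q$ such that $Qz$ has no amenable direct summand. Since $\Gamma$ is non-amenable, $(1-z)M(1-z)$ has no such summand either. Let $\Gcal_1$ be a countable group of normalizers of $A$ generating $Q$, and let $\Gcal_2$ be a countable group of unitaries generating $(1-z)M(1-z)$. Theorem~\ref{thm:B} applies to $\Gcal_1z\oplus\Gcal_2$, which normalizes $Az\oplus\C(1-z)$. This algebra must then be atomic, which is absurd.
\end{remark}

\subsection{Powers averaging}
Finally, we apply Theorem~\ref{thm:general}(1) to the two-sided states coming from positive definite functions.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
View $\LL(\Lambda)\subset M$, where $M$ is the ambient algebra, and let $\Gcal:=\{\lambda_g:g\in\Lambda\}$. This group is non-elementary, by Lemma~\ref{lem:generating} or by the proof of Theorem~\ref{thm:B}.

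Fix $s\neq e$. Its conjugates span a copy of the permutation representation on the infinite set $\Lambda/C_\Lambda(s)$. In this representation no non-zero vector has a relatively compact orbit. The orthogonal projection onto it is equivariant, so it annihilates $R_\Gcal$. Thus $E_{R_\Gcal}(\lambda_s)=0$.

Let $\eta\in\ell^2(\Lambda)$ be a finitely supported unit vector, and put $\theta(g):=\langle\lambda_g\eta,\eta\rangle$. The map
$$\Theta(x):=\sum_{g\in\Lambda}\theta(g)\tau(x\lambda_g^*)\lambda_g$$
is the composition of $E_{\LL(\Lambda)}$ with the Fourier multiplier of $\theta$. It is unital, completely positive, trace-preserving and of finite rank. The functional $x\otimes z^\op\mapsto\tau(\Theta(x)z)$ is therefore positive on the algebraic tensor product, and it is a finite sum of products of bounded functionals. So it defines a state on $M\otimes_{\min}M^\op$. Extend this state to $\B(\LL^2(M))\otimes_{\min}M^\op$ and pull it back to $\Bcal\otimes_{\max}M^\op$. We obtain $\Omega\in K$ with $c_\Omega(y)=\tau(\Theta(y)y^*)$ for $y\in M_0$, and by continuity for all $y\in M$. In particular $c_\Omega(\lambda_g)=\theta(g)$.

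Put $a_k:=\sum_g\mu_k(g)\lambda_{g^{-1}sg}$. Theorem~\ref{thm:general}(1) now says that $\langle a_k\eta,\eta\rangle\to0$ uniformly in $\eta$. The norm of an operator is at most twice its numerical radius, so $\Vert a_k\Vert\to0$.

By linearity and density, $\sum_g\mu_k(g)\lambda_g^*x\lambda_g\to\tau(x)1$ in norm for every $x\in C^*_r(\Lambda)$. Since $\tau$ is faithful, every non-zero closed ideal contains $1$.
\end{proof}

\end{document}
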